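\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{geometry}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\newtheorem{ex}[thm]{Example}

\renewcommand{\subset}{\subseteq}
\newcommand\Q{\mathbb{Q}}
\newcommand\R{\mathbb{R}}
\newcommand\A{\mathcal{A}}
\newcommand\I{\mathcal{I}}
\newcommand\J{\mathcal{J}}
\newcommand\fa{\mathfrak{a}}
\newcommand\fb{\mathfrak{b}}
\newcommand\fc{\mathfrak{c}}
\newcommand\fd{\mathfrak{d}}
\newcommand\fs{\mathfrak{s}}
\newcommand\spr{\mathfrak{s}(\mathfrak{pr})}
\newcommand{\set}[2]{\left\{#1 :\, #2\right\}}
\newcommand{\seqq}[2]{\left\langle #1 :\, #2\right\rangle}

\title[Destroying a mad family]{Destroying a mad family:\\ A dominating real or an unsplit real}
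\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Mad families, indestructibility, bounding number, splitting number, iterated forcing.}
\subjclass[2020]{03E17, 03E35, 03E40.}

\begin{document}

\begin{abstract}
Brendle and Raghavan asked whether $\fb=\fs=\omega_1$ implies $\fa=\omega_1$. The usual approach to a counterexample is to destroy mad families one at a time, over models of CH, adding neither dominating reals nor unsplit reals.

We prove that this cannot be done by ccc posets, or by posets of size continuum. Under CH there is a single mad family such that every such poset destroying it adds a dominating real or an unsplit real. As a consequence, $\fb=\fs=\omega_1$ implies $\fa=\omega_1$ in every ccc extension of a model of CH, and after every countable support iteration of length $\omega_2$ of proper posets of size $\omega_1$ over a model of CH. No definability is assumed of the posets. We do not decide whether the implication is a theorem of ZFC.
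\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

An infinite family $\A$ of infinite subsets of $\omega$ is \textbf{almost disjoint} if any two of its members have finite intersection. It is \textbf{mad} if, in addition, every infinite subset of $\omega$ has infinite intersection with one of its members. A poset \textbf{destroys} a mad family $\A$ if $\A$ is not mad in some generic extension by that poset.

A set $x$ \textbf{splits} $y$ if both $y\cap x$ and $y\setminus x$ are infinite. In an extension of $V$, an \textbf{unsplit real} is an infinite subset of $\omega$ which no member of $V$ splits, and a \textbf{dominating real} is a function which eventually dominates all of $\omega^\omega\cap V$. The cardinals $\fa$, $\fb$, $\fd$ and $\fs$ are the least sizes of a mad family, an unbounded family, a dominating family and a splitting family, respectively. In ZFC, $\fb\leq\fa$ and $\fb,\fs\leq\fd$. See \cite{Bla10} for background.

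A dominating real destroys every mad family of the ground model. Shelah \cite{She84} found another way of destroying mad families, and obtained a model of $\fb=\omega_1<\fa$. His forcing adds unsplit reals, and $\fs=\omega_2$ in his model. Brendle \cite{Bre98} separated $\fb$ from $\fa$ by ccc forcing. Shelah \cite{She04} later proved that $\fd<\fa$ is consistent, with $\fd\geq\omega_2$. These results leave the following problem.

\begin{question}[Brendle--Raghavan \cite{BR14}]\label{q:BR}
Does $\fb=\fs=\omega_1$ imply $\fa=\omega_1$?
\end{question}

Two positive results are closest to ours. Moore, Hru\v{s}\'ak and D\v{z}amonja \cite{MHD04} derived $\fa=\omega_1$ from the guessing principle $\diamondsuit(\fb)$. This principle holds after suitably definable countable support iterations which keep $\fb=\omega_1$, but it does not follow from CH. Recently Pelayo-G\'omez \cite{Pel26} solved Roitman's problem by showing that $\fd=\omega_1$ implies $\fa=\omega_1$. He also showed that under CH some mad family survives every $\omega^\omega$-bounding forcing.

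Neither result addresses a poset which is tailored to a given mad family and adds unbounded reals. Such posets are the natural candidates for a negative answer to Question~\ref{q:BR}, and one is led to ask:
\begin{center}
$(\star)$\quad under CH, can every mad family be destroyed by a poset\\ which adds neither dominating reals nor unsplit reals?
\end{center}
See \cite{BGHR} for a discussion of this question for proper posets. For the standard iterations one needs the poset to be ccc, or to have size $\fc$. We show that in both cases the answer is no.

\begin{thm}\label{thm:main}
Assume CH. There is a mad family $\A$ with the following property. If a poset $\Q$ destroys $\A$, and either $\Q$ is ccc or $|\Q|\leq\fc$, then $\Q$ adds a dominating real or an unsplit real.
\end{thm}

\begin{remark}
Neither alternative can be omitted. Hechler forcing destroys every mad family and adds no unsplit reals \cite{BD85}. Under CH, Shelah's forcing from \cite{She84} destroys a given mad family and adds no dominating reals.
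\end{remark}

The family $\A$ does not depend on $\Q$. This allows us to answer Question~\ref{q:BR} in the models which these iterations produce.

\begin{thm}\label{thm:models}
Let $V$ be a model of CH. The implication
\begin{equation*}
\fb=\fs=\omega_1\implies\fa=\omega_1
\end{equation*}
holds in each of the following extensions $W$ of $V$.
\begin{enumerate}
\item Any extension by a ccc poset, of any size.
\item Any extension by a countable support iteration of length $\omega_2$ of proper posets of size at most $\omega_1$. Here in fact $\fa\leq\max\{\fb,\fs\}$.
\item More generally, any ZFC extension with the same $\omega_1$ in which every subset of $\omega_1$ belongs to a generic extension of $V$ by a poset of size at most $\omega_1$.
\end{enumerate}
\end{thm}

Part (1) covers all finite support, matrix and template iterations of ccc posets over a model of CH. We stress what is not proved here: Question~\ref{q:BR} remains open in ZFC, and $(\star)$ remains open for proper posets of unrestricted size.

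\subsection{From two pieces to infinitely many}\label{sec:pieces}

Say that $c\colon\omega\to\omega$ \textbf{fully splits} $y\subset\omega$ if $c$ takes every value infinitely often on $y$. A family of functions is \textbf{fully splitting} if each infinite subset of $\omega$ is fully split by one of its members. This notion was studied by Raghavan \cite{Rag20}, who denotes the least size of such a family by $\spr$.

If a forcing adds no unsplit reals, then for each finite $k$ any new infinite set is split into $k$ pieces by a ground model partition. However, the sequence of these partitions, as $k$ varies, need not be in the ground model. The main point of this paper is that one can nevertheless combine them into a single ground model function, for the following class of posets.

\begin{defn}\label{defn:small}
A poset $\Q$ is \textbf{essentially small} if there is a poset $\R$, adding no reals, such that $\R$ forces $|\Q|\leq\omega_1$ and $\R\times\Q$ preserves $\omega_1$.
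\end{defn}

\begin{ex}\label{ex:small}
A poset of size at most $\omega_1$ which preserves $\omega_1$ is essentially small, with $\R$ trivial. So is any poset $\Q$ whose product with $\mathrm{Col}(\omega_1,|\Q|)$ preserves $\omega_1$. This includes all ccc posets, since they remain ccc after $\sigma$-closed forcing.
\end{ex}

\begin{thm}\label{thm:transfer}
Suppose $\Q$ is essentially small and adds neither dominating reals nor unsplit reals. Then $\Q$ forces that $\omega^\omega\cap V$ is fully splitting.
\end{thm}

Theorem~\ref{thm:transfer} does not assume CH, and is proven in Section~\ref{sec:transfer}. In Section~\ref{sec:mad} we construct a mad family which stays maximal as long as the ground model stays unbounded and fully splitting. The two are combined in Section~\ref{sec:models}, where Theorem~\ref{thm:main} is proven for all essentially small posets.

Some of the ideas have earlier sources. Passing from splitting to splitting within long intervals, by means of an unbounded family, goes back to Kamburelis and W\k{e}glorz \cite{KW96}. Listing the conditions of a poset of size $\omega_1$ in order to build an indestructible object is a familiar device, used for mad families in \cite{Hru01}. Raghavan \cite{Rag20} combined unbounded and fully splitting families to catch arbitrary infinite sets by sets of density zero, and Lemma~\ref{lem:thin} is in the same spirit. From \cite{Pel26} we take the plan of the recursion in Section~\ref{sec:mad}: room is reserved for a class of sets at one stage, and their intersections with the members constructed before that stage are bounded only at a later stage.

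\section{Interval partitions}\label{sec:intervals}

Throughout, ``almost all'' means all but finitely many. An \textbf{interval partition} is a partition of $\omega$ into finite intervals. Write $\I\preceq\J$ if almost every interval of $\I$ is contained in an interval of $\J$. Equivalently, almost every left endpoint of $\J$ is a left endpoint of $\I$. This relation is transitive, and every countable $\preceq$-chain has an upper bound.

Given $f\in\omega^\omega$, say that $\I$ is \textbf{$f$-fast} if $f(a)\leq b$ for every $[a,b)\in\I$. By merging intervals, for any $\I$ and $f$ we can find an $f$-fast $\J$ with $\I\preceq\J$. The following standard fact will be used several times.

\begin{lemma}\label{lem:fast}
Suppose $f,g\in\omega^\omega$ are nondecreasing, $g(m)>m$ for all $m$, and $f\not\leq^\ast g\circ g$. If $\I$ is $f$-fast, then for infinitely many $m$ the set $[m,g(m))$ is contained in an interval of $\I$.
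\end{lemma}
\begin{proof}
Take an arbitrarily large $m$ with $f(m)>g(g(m))$. Let $[a,b)$ and $[b,b')$ be consecutive intervals of $\I$ with $m\in[a,b)$. If $g(m)\leq b$, then $[m,g(m))\subset[a,b)$. Otherwise
\begin{equation*}
g(b)\leq g(g(m))<f(m)\leq f(b)\leq b',
\end{equation*}
so $[b,g(b))\subset[b,b')$.
\end{proof}

\section{A fully splitting function in the ground model}\label{sec:transfer}

In this section we prove Theorem~\ref{thm:transfer}. Let $\Q$ be as in the theorem and let $\dot y$ be a $\Q$-name for an infinite subset of $\omega$.

\begin{defn}
Let $s\in\omega^\omega$, let $\I$ be an interval partition and let $k\geq1$. Say that $(s,\I)$ is \textbf{$k$-good} for $y$ if there are infinitely many $I\in\I$ such that the values of $s$ on $y\cap I$ include all residues modulo $k$.
\end{defn}

Translation permutes the residues modulo $k$. Hence:

\begin{remark}\label{rem:translate}
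If $(s,\I)$ is $k$-good for $y$, and $s'-s$ is constant on almost every interval of $\I$, then $(s',\I)$ is $k$-good for $y$.
\end{remark}

So once we have split $y$ at one scale, we may modify the function freely at coarser scales. The next lemma shows that such modifications suffice to split $y$ again.

\begin{lemma}\label{lem:step}
Let $s\in\omega^\omega$, an interval partition $\I$, $k\geq1$ and $p\in\Q$ be given in $V$. Then there are $s'$, $\I'$ and $q\leq p$ in $V$ such that
\begin{itemize}
\item $\I\preceq\I'$, and $s'-s$ is constant on every interval of $\I$;
\item $q$ forces that $(s',\I')$ is $k$-good for $\dot y$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $G\ni p$ be $\Q$-generic over $V$ and let $y=\dot y[G]$. Choose $r$ so that $z=\set{n\in y}{s(n)\equiv r \pmod k}$ is infinite, and let $Z$ be the infinite set of intervals of $\I$ which meet $z$. There are no unsplit reals in $V[G]$. Splitting $k-1$ times, we find $d\colon\I\to k$ in $V$ which takes each value infinitely often on $Z$. Define
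\begin{equation*}
s'(n)=s(n)+d(I)\quad\text{for } n\in I\in\I.
\end{equation*}
Then $s'\in V$, and $s'$ takes each residue modulo $k$ infinitely often on $z$, and so on $y$.

Let $g(m)$ be least such that $s'$ takes all residues modulo $k$ on $y\cap[m,g(m))$. There are no dominating reals in $V[G]$, so some increasing $f\in V$ satisfies $f\not\leq^\ast g\circ g$. In $V$, take an $f$-fast $\I'$ with $\I\preceq\I'$. By Lemma~\ref{lem:fast}, $(s',\I')$ is $k$-good for $y$. Some $q\leq p$ in $G$ forces this.
\end{proof}

\begin{defn}
A sequence $\seqq{(s_\xi,\I_\xi)}{\xi<\eta}$ is \textbf{coherent} if for all $\xi<\zeta<\eta$ we have $\I_\xi\preceq\I_\zeta$, and $s_\zeta-s_\xi$ is constant on almost every interval of $\I_\xi$.
\end{defn}

Note that if $\I\preceq\J$, a function which is constant on almost every interval of $\J$ is constant on almost every interval of $\I$. To extend a coherent sequence by one term, it is therefore enough to check coherence with a cofinal set of its terms.

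\begin{lemma}\label{lem:limit}
A coherent sequence of countable limit length can be extended by one more term.
\end{lemma}
\begin{proof}
By the preceding comment we may assume that the sequence is $\seqq{(s_i,\I_i)}{i<\omega}$. Choose $0=b_0<b_1<\cdots$ so that for all $j\leq i$,
\begin{itemize}
\item $b_i$ is a left endpoint of $\I_j$;
\item $s_i-s_j$ is constant on every interval of $\I_j$ lying in $[b_i,\omega)$.
\end{itemize}
Let $\I=\set{[b_i,b_{i+1})}{i<\omega}$, and let $s$ agree with $s_i$ on $[b_i,b_{i+1})$.

Fix $j$. Each interval $I\in\I_j$ lying in $[b_j,\omega)$ is contained in $[b_i,b_{i+1})$ for some $i\geq j$. On $I$ we have $s-s_j=s_i-s_j$, which is constant. So $(s,\I)$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
Let $\R$ be as in Definition~\ref{defn:small} and let $K$ be $\R$-generic over $V$. In $V[K]$, list all pairs $(p,k)$ with $p\in\Q$ and $k\geq1$ as $\seqq{(p_\xi,k_\xi)}{\xi<\omega_1}$, repetitions allowed.

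Still in $V[K]$, construct a coherent sequence $\seqq{(s_\xi,\I_\xi)}{\xi<\omega_1}$ and conditions $q_\xi\leq p_\xi$ so that
\begin{center}
$q_\xi$ forces, over $V$, that $(s_{\xi+1},\I_{\xi+1})$ is $k_\xi$-good for $\dot y$.
\end{center}
Start with any $(s_0,\I_0)$, use Lemma~\ref{lem:limit} at limit stages, and use Lemma~\ref{lem:step} at successor stages. The latter applies because $\R$ adds no reals, so each pair $(s_\xi,\I_\xi)$ belongs to $V$.

Fix $p\in\Q$, and let $G\ni p$ be $\Q$-generic over $V[K]$. Put $y=\dot y[G]$. For each $k\geq1$ the set $\set{q_\xi}{k_\xi=k}$ is dense and belongs to $V[K]$. So there is $\xi(k)$ with $k_{\xi(k)}=k$ and $q_{\xi(k)}\in G$. Since $\omega_1$ is preserved in $V[K][G]$, there is $\eta<\omega_1$ above all the ordinals $\xi(k)$. By coherence and Remark~\ref{rem:translate}, the pair $(s_\eta,\I_{\xi(k)+1})$ is $k$-good for $y$, for every $k$. Thus for every $k$ the function $s_\eta$ takes each residue modulo $k$ infinitely often on $y$.

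Let $c(n)$ be the exponent of $2$ in $s_\eta(n)+1$. Then $c\in V$. Since $c(n)=j$ whenever $s_\eta(n)\equiv2^j-1\pmod{2^{j+1}}$, the function $c$ fully splits $y$. This statement is true in $V[G]$, so some extension of $p$ forces it over $V$. As $p$ and $\dot y$ were arbitrary, the theorem follows.
\end{proof}

\section{The mad family}\label{sec:mad}

Fix a nonempty family $F$ of increasing functions in $\omega^\omega$ and a nonempty family $C\subset\omega^\omega$, both of size at most $\omega_1$. Call a transitive ZFC model $W\supseteq V$ \textbf{suitable} if, in $W$, the family $F$ is unbounded and the family $C$ is fully splitting. We allow $W=V$.

\begin{prop}\label{prop:mad}
There is, in $V$, an almost disjoint family of size at most $\omega_1$ which is mad in every suitable model.
\end{prop}

List $C\times F$ as $\seqq{(c_\alpha,f_\alpha)}{\alpha<\omega_1}$. Recursively choose interval partitions $\I_\alpha$ so that $\I_\alpha$ is $f_\alpha$-fast and $\I_\gamma\preceq\I_\alpha$ for $\gamma<\alpha$. For each $\alpha$, enumerate the sets $c_\gamma^{-1}(i)$, for $\gamma\leq\alpha$ and $i<\omega$, as $\seqq{X^\alpha_l}{l<\omega}$.

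\begin{defn}
A set $a\subset\omega$ is \textbf{$\alpha$-thin} if for every $l$, for almost all $I\in\I_\alpha$, the set $a\cap I$ is either contained in $X^\alpha_l$ or disjoint from $X^\alpha_l$.
\end{defn}

\begin{remark}\label{rem:thin}
Suppose $a$ is $\alpha$-thin.
\begin{enumerate}
\item For $\beta\leq\alpha$, $a$ is $\beta$-thin. Indeed $\I_\beta\preceq\I_\alpha$, and each $X^\beta_l$ is among the sets $X^\alpha_{l'}$.
\item For each $n$, for almost all $I\in\I_\alpha$, the set $a\cap I$ meets at most one of $c_\alpha^{-1}(0),\dots,c_\alpha^{-1}(n)$.
\end{enumerate}
\end{remark}

\begin{defn}
An \textbf{$\alpha$-net} is a sequence $\vec u=\seqq{u_j}{j<\omega}$ of $\alpha$-thin sets with $u_j\subset c_\alpha^{-1}(j)$. It \textbf{catches} $y$ if for every $k$ there are infinitely many $I\in\I_\alpha$ such that $y\cap I$ meets all of $u_0,\dots,u_k$.
\end{defn}

\begin{lemma}\label{lem:thin}
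There are nonempty families $\mathcal N_\alpha$ of $\alpha$-nets, for $\alpha<\omega_1$, each of size at most $\omega_1$, such that every infinite $y\subset\omega$ in a suitable model is caught by a member of some $\mathcal N_\alpha$.
\end{lemma}
\begin{proof}
Let the natural numbers code, bijectively, all \emph{arrays} $\sigma=\seqq{\sigma_j}{j<r}$, where $r\geq1$ and each $\sigma_j$ is a binary string of length $r$. Call $r$ the size of $\sigma$.

Fix $\alpha$, and let $I_0,I_1,\dots$ be the intervals of $\I_\alpha$ in increasing order. Define $\pi\colon\omega\to2^\omega$ by $\pi(n)(l)=1\iff n\in X^\alpha_l$. Given $c\in C$ and $f\in F$, let $\sigma^i$ be the array coded by $c(i)$ and let $r_i$ be its size. Define $u_j$ by
\begin{equation*}
u_j\cap I_i=\set{n\in I_i}{c_\alpha(n)=j\text{ and }\pi(n)\restriction r_i=\sigma^i_j}
\end{equation*}
if $j<r_i$ and $i\leq f(r_i)$, and $u_j\cap I_i=\emptyset$ otherwise.

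If $i>f(l)$ and $u_j\cap I_i\neq\emptyset$, then $r_i>l$, so $\pi(n)(l)$ is the same for all $n\in u_j\cap I_i$. Thus $u_j$ is $\alpha$-thin. Let $\mathcal N_\alpha$ consist of the $\alpha$-nets obtained in this way, as $(c,f)$ ranges over $C\times F$.

Now work in a suitable model and let $y$ be infinite. Some $c^\ast\in C$ fully splits $y$. Let $g(m)$ be least such that $c^\ast$ takes all the values $0,\dots,m$ on $y\cap[m,g(m))$. Choose $f^\ast\in F$ with $f^\ast\not\leq^\ast g\circ g$, and $\alpha$ with $(c_\alpha,f_\alpha)=(c^\ast,f^\ast)$. We use the notation above for this $\alpha$.

By Lemma~\ref{lem:fast} there are $i_0<i_1<\cdots$ and points
\begin{equation*}
n^m_j\in y\cap I_{i_m}\cap c_\alpha^{-1}(j),\quad\text{for } j\leq m<\omega.
\end{equation*}
Passing to a diagonal subsequence, we may assume that for each $j$ the sequence $\pi(n^m_j)$ converges, as $m\to\infty$, to some $z_j\in2^\omega$.

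Choose $c\in C$ which fully splits $\set{i_m}{m<\omega}$. For each $r\geq1$ there are infinitely many $m$ for which $c(i_m)$ codes the array $\seqq{z_j\restriction r}{j<r}$. Pick such an $m=m(r)\geq r$, large enough that $\pi(n^m_j)\restriction r=z_j\restriction r$ for all $j<r$. Since $F$ is unbounded, there is $f\in F$ such that $i_{m(r)}\leq f(r)$ for infinitely many $r$.

Let $\vec u\in\mathcal N_\alpha$ be defined from $c$ and $f$. For each of these infinitely many $r$, we have $n^{m(r)}_j\in u_j$ for all $j<r$. Therefore $\vec u$ catches $y$.
\end{proof}

\subsection{The recursion}

List all triples $(\alpha,\vec u,f)$, with $\alpha<\omega_1$, $\vec u\in\mathcal N_\alpha$ and $f\in F$, as
\begin{equation*}
\seqq{(\alpha_\eta,\vec u^{\,\eta},f^\eta)}{\omega\leq\eta<\omega_1}.
\end{equation*}
Let $\eta^\ast$ be the least $\xi\geq\omega$ with $(\alpha_\xi,\vec u^{\,\xi})=(\alpha_\eta,\vec u^{\,\eta})$. For each infinite $\xi<\omega_1$ fix a surjection $e_\xi\colon\omega\to\xi$.

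Let $\seqq{a_n}{n<\omega}$ be a partition of $\omega$ into infinite sets. For $\omega\leq\eta<\omega_1$ we construct a set $a_\eta$, possibly finite, so that:
\begin{enumerate}[(i)]
\item $a_\eta$ is $\alpha_\eta$-thin;
\item $a_\eta\cap a_\xi$ is finite for all $\xi<\eta$;
\item $a_\eta\cap u^\xi_j$ is finite whenever $\omega\leq\xi<\eta$, $\alpha_\xi>\alpha_\eta$ and $j<\omega$.
\end{enumerate}

At stage $\eta$, write $(\alpha,\vec u,f)$ for $(\alpha_\eta,\vec u^{\,\eta},f^\eta)$. Let $\seqq{b_l}{l<\omega}$ enumerate the countable family
\begin{equation*}
\{\emptyset\}\cup\set{a_\xi}{\eta^\ast\leq\xi<\eta}\cup\set{u^\xi_j}{\omega\leq\xi<\eta,\ \alpha_\xi>\alpha,\ j<\omega}.
\end{equation*}

\begin{claim}\label{claim:one}
For all $l$ and $n$, for almost all $I\in\I_\alpha$, the set $b_l$ meets at most one of $u_0\cap I,\dots,u_n\cap I$.
\end{claim}
\begin{proof}
If $b_l$ is $\alpha$-thin, this follows from Remark~\ref{rem:thin}(2), since $u_j\subset c_\alpha^{-1}(j)$. By Remark~\ref{rem:thin}(1) and (i), this covers the sets $u^\xi_j$ with $\alpha_\xi>\alpha$ and the sets $a_\xi$ with $\alpha_\xi\geq\alpha$.

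The remaining case is $b_l=a_\xi$ with $\eta^\ast\leq\xi<\eta$ and $\alpha_\xi<\alpha=\alpha_{\eta^\ast}$. Then $\eta^\ast<\xi$. By (iii) at stage $\xi$, the set $a_\xi$ has finite intersection with each $u^{\eta^\ast}_j=u_j$, which is more than we need.
\end{proof}

Using the claim and the thinness of the sets $u_j$, choose left endpoints $0=m_0<m_1<\cdots$ of $\I_\alpha$, with $m_{n+1}\geq f(m_n)$, so that every $I\in\I_\alpha$ lying in $[m_n,\omega)$ satisfies:
\begin{enumerate}[(a)]
\item for $l<n$, the set $b_l$ meets at most one of $u_0\cap I,\dots,u_n\cap I$;
\item for $l<n$ and $j\leq n$, the set $u_j\cap I$ is contained in, or disjoint from, $X^\alpha_l$.
\end{enumerate}
Suppose $I\in\I_\alpha$ and $I\subset[m_n,m_{n+1})$. By (a) there is $j(I)\leq n$ such that $u_{j(I)}\cap I$ is disjoint from $b_0,\dots,b_{n-1}$. Define
\begin{equation}\label{eq:a}
a_\eta\cap I=\big(u_{j(I)}\cap I\big)\setminus\bigcup_{l<n}a_{e_{\eta^\ast}(l)}.
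\end{equation}
Then (i) follows from (b). For each $l$, the set $a_\eta\setminus m_{l+1}$ is disjoint from both $b_l$ and $a_{e_{\eta^\ast}(l)}$. This gives (ii) and (iii), and completes the recursion.

\subsection{Maximality}

\begin{proof}[Proof of Proposition~\ref{prop:mad}]
Let $\A$ consist of those $a_\eta$, $\eta<\omega_1$, which are infinite. It is an infinite almost disjoint family. Work in a suitable model, and assume for a contradiction that some infinite $y\subset\omega$ has finite intersection with every $a_\eta$.

By Lemma~\ref{lem:thin}, $y$ is caught by some $\vec u\in\mathcal N_\alpha$. Let $\xi\geq\omega$ be the least stage with $(\alpha_\xi,\vec u^{\,\xi})=(\alpha,\vec u)$. Call $I\in\I_\alpha$ \emph{$m$-rich} if
\begin{equation*}
(y\cap I\cap u_j)\setminus\bigcup_{l<m}a_{e_\xi(l)}\neq\emptyset\quad\text{for all } j\leq m.
\end{equation*}
There are infinitely many $m$-rich intervals, because $\vec u$ catches $y$ and $y\cap\bigcup_{l<m}a_{e_\xi(l)}$ is finite. An $m$-rich interval is $n$-rich for all $n\leq m$. Let $g(m)$ be least such that $[m,g(m))$ contains an $m$-rich interval. Then $g$ is nondecreasing and $g(m)>m$.

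Choose $f\in F$ with $f\not\leq^\ast g\circ g$, and let $\eta$ be a stage whose triple is $(\alpha,\vec u,f)$. Then $\eta^\ast=\xi$. The partition $\set{[m_n,m_{n+1})}{n<\omega}$ chosen at stage $\eta$ is $f$-fast. By Lemma~\ref{lem:fast}, for infinitely many $n$ there is $m$ with $[m,g(m))\subset[m_n,m_{n+1})$. Here $m\geq m_n\geq n$, so $[m_n,m_{n+1})$ contains an $n$-rich interval $I$. As $j(I)\leq n$, equation \eqref{eq:a} shows that $y\cap a_\eta\cap I\neq\emptyset$. Thus $y\cap a_\eta$ is infinite, a contradiction.
\end{proof}

\section{Indestructibility and iterations}\label{sec:models}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By CH we may apply Proposition~\ref{prop:mad} with $C=\omega^\omega$ and with $F$ the set of all increasing functions. Let $\A$ be the resulting family. It is mad, since $V$ is suitable.

Suppose $\Q$ is essentially small and adds neither dominating reals nor unsplit reals. In any extension by $\Q$ the family $F$ is unbounded, and by Theorem~\ref{thm:transfer} the family $C$ is fully splitting. So the extension is suitable, and $\A$ is mad there.

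By Example~\ref{ex:small} this applies if $\Q$ is ccc. If $|\Q|\leq\fc=\omega_1$ and $\Q$ adds no dominating reals, then $\Q$ preserves $\omega_1$, as otherwise $\omega^\omega\cap V$ would become countable. So $\Q$ is essentially small in this case as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:models}]
We start with part (3). Assume that $\fb=\fs=\omega_1$ in $W$. Code an unbounded family and a splitting family, both of size $\omega_1$, by one subset of $\omega_1$. This set belongs to a model $V_1=V[H_1]\subset W$, where $H_1$ is generic over $V$ for a poset whose conditions are countable ordinals. In particular, $W$ contains no dominating reals and no unsplit reals over $V_1$.

\begin{claim}
$V_1$ satisfies CH.
\end{claim}
\begin{proof}
Given $x=\dot x[H_1]\subset\omega$, let $R=\set{(p,n)}{p\Vdash n\in\dot x}$, a set in $V$. Since $\omega_1$ is preserved, there is $\delta<\omega_1$ such that
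\begin{equation*}
x=\set{n}{(p,n)\in R\text{ for some } p\in H_1\cap\delta}.
\end{equation*}
So in $V_1$ the real $x$ is determined by $R\cap(\delta\times\omega)$, a countable subset of $\omega_1\times\omega$ lying in $V$. By CH in $V$ there are only $\omega_1$ such sets.
\end{proof}

Apply Theorem~\ref{thm:main} in $V_1$ to get a family $\A$ of size $\omega_1$. We show that $\A$ is mad in $W$. Let $y\in W$ be an infinite subset of $\omega$. The pair $(H_1,y)$ is coded by a subset of $\omega_1$, so it belongs to a model $V_2=V[H_2]\subset W$, where $H_2$ is generic over $V$ for a poset $\Q_2$ of size at most $\omega_1$.

Now $V\subset V_1\subset V_2$. By the intermediate model theorem \cite[Lemma 15.43]{Jec03}, $V_1=V[H_2\cap\mathbb B]$ for a complete subalgebra $\mathbb B$ of the completion of $\Q_2$. So $V_2$ is a generic extension of $V_1$ by the quotient poset, which consists of the conditions in $\Q_2$ compatible with every member of $H_2\cap\mathbb B$. This poset has size at most $\omega_1$. Some condition in the generic filter forces that there are no dominating reals and no unsplit reals over $V_1$. Applying Theorem~\ref{thm:main} below that condition, we see that $\A$ is mad in $V_2$. So $y$ has infinite intersection with a member of $\A$, as required.

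Part (1) is a special case of part (3). In a ccc complete Boolean algebra, a name for a subset of $\omega_1$ involves only $\omega_1$ Boolean values. These generate a complete subalgebra of size at most $\omega_1^{\aleph_0}$, which is $\omega_1$ by CH.

For part (2) we use the following theorem of Shelah \cite[Theorem III.4.1]{She98}. Assume CH, and let $\seqq{\mathbb P_\alpha}{\alpha\leq\omega_2}$ be a countable support iteration whose iterands are forced to be proper and of size at most $\omega_1$. Then $\mathbb P_{\omega_2}$ has the $\omega_2$-chain condition, and for $\alpha<\omega_2$ the poset $\mathbb P_\alpha$ has a dense subset of size at most $\omega_1$ and forces CH.

The iteration is proper, so it preserves $\omega_1$, and by the chain condition every subset of $\omega_1$ appears at some stage $\alpha<\omega_2$. Thus part (3) applies. Moreover $\fc\leq\omega_2$ in $W$. So either $\max\{\fb,\fs\}=\omega_1$, in which case $\fa=\omega_1$, or $\max\{\fb,\fs\}=\fc\geq\fa$.
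\end{proof}

\begin{remark}
In the proof of part (3), Theorem~\ref{thm:transfer} shows that $\omega^\omega\cap V_1$ is fully splitting in $W$. So in all the models of Theorem~\ref{thm:models}, $\fb=\fs=\omega_1$ also implies $\spr=\omega_1$.
\end{remark}

\section{Further questions}

The hypothesis on $\Q$ was used only in the proof of Theorem~\ref{thm:transfer}, to list its conditions along one coherent sequence of length $\omega_1$ and to bound countably many indices in that list. Suppose a proper poset $\Q$ destroys the family of Theorem~\ref{thm:main} and adds neither dominating reals nor unsplit reals. By Example~\ref{ex:small}, $\Q$ has no dense subset of size $\omega_1$, and its product with $\mathrm{Col}(\omega_1,|\Q|)$ collapses $\omega_1$.

\begin{question}
Does Theorem~\ref{thm:transfer} hold for all proper posets?
\end{question}

A positive answer would settle $(\star)$ for all proper posets. A positive answer to the next question would settle Question~\ref{q:BR}, by Proposition~\ref{prop:mad}.

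\begin{question}
Does ZFC prove that $\fb=\fs=\omega_1$ implies $\spr=\omega_1$?
\end{question}

\end{document}
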